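\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Discrete Birman-Schwinger bounds]{Discrete Birman-Schwinger bounds from one-dimensional estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Tadano and Taira on uniform bounds of Birman-Schwinger operators on $\Z^d$. Potentials with inverse-square decay are treated by the Green function of the half-line and Hardy's inequality. Potentials in weak $l^{d/3}$ are treated by a one-dimensional time integral and the three lines theorem. No Strichartz estimate, uniform Sobolev inequality or localization at the thresholds is needed. As a by-product, the inverse-square bound holds with an explicit constant independent of the dimension.
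\end{abstract}

\maketitle

\section{Introduction}

Let $H_0$ be the negative Laplacian of the cubic lattice,
\begin{align*}
H_0u(x)=\sum_{|y-x|=1}(u(x)-u(y)),\quad u\in\cH=l^2(\Z^d),
\end{align*}
and let $V:\Z^d\to\R$ be a potential. The subject of this note is the estimate
\begin{align}\label{BS}
\sup_{z\in\C\setminus\R}\left\||V|^{\frac12}(H_0-z)^{-1}|V|^{\frac12}\right\|_{B(\cH)}<\infty.
\end{align}

Put $\T=\R/2\pi\Z$. The unitary map
\begin{align*}
u\mapsto\hat u(\xi)=(2\pi)^{-\frac d2}\sum_{x\in\Z^d}e^{-ix\cdot\xi}u(x)\in L^2(\T^d)
\end{align*}
turns $H_0$ into multiplication by $h_0(\xi)=2d-2\sum_{j=1}^d\cos\xi_j$. The space $l^{p,\infty}(\Z^d)$ consists of those $V$ for which $\sup_{\alpha>0}\alpha^p\,\#\{x\mid |V(x)|>\alpha\}$ is finite.

We give a new proof of the main theorem of Tadano and Taira:

\begin{thm}[{\cite[Theorem 1.1]{TT}}]\label{main}
Each of the following conditions implies \eqref{BS}.
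\begin{itemize}
\item[$(i)$] $d\geq4$ and $V\in l^{\frac d3,\infty}(\Z^d)$.
\item[$(ii)$] $d\geq3$ and $|V(x)|\leq C(1+|x|)^{-2}$ with some constant $C$.
\end{itemize}
\end{thm}

As in \cite{TT}, Kato's theorem on smooth perturbations (\cite{K}, \cite[Theorem XIII.26]{RS}) then shows that $H_0+\lambda V$ and $H_0$ are unitarily equivalent when $\lambda\in\R$ is small.

\begin{rem}
The proof gives more than is stated. For $(i)$, it covers $V\in l^p(\Z^d)$ with $d\geq3$ and $p<(d+1)/3$. For $(ii)$, it shows that the norm of $\jap{x}^{-1}(H_0-z)^{-1}\jap{x}^{-1}$ is at most $80$ for all $d\geq3$ (Proposition \ref{weighted}).
\end{rem}

\begin{rem}
In \cite{TT}, part $(i)$ is deduced from the endpoint Strichartz estimates of Keel and Tao \cite{KT} in Lorentz spaces, by an argument of Duyckaerts. Part $(ii)$ is reduced to ultrahyperbolic operators on $\R^d$ by a partition of unity and the Morse lemma, with a separate argument at regular points. These operators are then handled by the uniform Sobolev inequalities of \cite{JKL}, or again by \cite{KT}. Beyond basic analysis, the proof below quotes only van der Corput's lemma, the Hausdorff-Young inequality and the three lines theorem.
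\end{rem}

\begin{rem}
Korotyaev and M{\o}ller \cite{KM} had obtained \eqref{BS} for $V\in l^p$ with $p<6/5$ when $d=3$, and with $p<3d/(2d+1)$ when $d\geq4$. After \cite{TT}, Taira \cite{T} reached $p=3/2$ for $d=3$. Recently Chen \cite{C} reached all $p<2$ for $d=4$, and the optimal value $p=(d+2)/3$ for $d\geq5$. The last two papers combine Fourier decay of measures on Fermi surfaces with \cite{KT}. Chen's theorem contains $(i)$. None of these $l^p$ results contains $(ii)$, because $\jap{x}^{-2}\notin l^{d/2}$. In Appendix \ref{app} we recover the above ranges of Chen by inserting a known bound for Bessel functions into our proof of $(i)$.
\end{rem}

\begin{rem}
Both of our arguments use that $h_0$ is a sum of functions of one variable. They do not give the extension of $(ii)$ to general Morse symbols pointed out in \cite{TT}. Nor do we revisit the further results of that paper on unequal weights, boundary values and counterexamples.
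\end{rem}

We explain the two arguments and what they borrow. Integrating the dispersive bound $t^{-d/3}$ of \cite{SK} in time gives \eqref{BS} for $V\in l^p$ with $p<d/3$, so that $(i)$ looks like an endpoint problem. If one integrates the kernel in time first and takes the supremum in $x$ afterwards, the range grows to $p<(d+1)/3$, and $(i)$ is no longer an endpoint. The reduction of such time integrals to one dimension by H\"older's inequality is taken from \cite{KL} and \cite{KM}, where it serves to bound Hilbert-Schmidt norms. The use of the Hausdorff-Young inequality for the one-dimensional integral appears in Muminov and Ruziboev \cite[Lemma 1.2]{MR}. We apply these bounds to complex powers of the resolvent, following the interpolation scheme of Kenig, Ruiz and Sogge \cite{KRS} in the weighted form used by Frank and Sabin \cite{FS}.

For $(ii)$, we insert the identity
\begin{align}\label{one}
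1=\sum_{j=1}^d\left(\frac{\sin\xi_j}{\rho(\xi)}\right)^2,\qquad \rho(\xi)=\Big(\sum_{j=1}^d\sin^2\xi_j\Big)^{\frac12},
\end{align}
into the sesquilinear form of the resolvent. In the $j$-th term, both test functions then vanish at $\xi_j=0$ and $\xi_j=\pi$, the two critical points of $\cos\xi_j$. On such functions the one-dimensional resolvent is bounded uniformly in $z$, and Hardy's inequality controls the derivative of the factor $\sin\xi_j/\rho$. Regular points, elliptic thresholds and hyperbolic thresholds are thus treated at once.

Reducing weighted estimates to one variable is a classical idea; see Agmon \cite{A}, and Ruzhansky and Sugimoto \cite{RuS} for critical weights on $\R^d$. Nomura and Taira \cite{NT} use a conic partition of unity and Hardy's inequality to prove a trace estimate on the threshold Fermi surfaces. The half-line estimate that we need is known from Krej\v{c}i\v{r}\'ik, Laptev and \v{S}tampach \cite{KLS}, and its continuous version goes back to \cite{K}. We have not found the combination of these tools through \eqref{one} in the literature. All the borrowed lemmas needed for Theorem \ref{main} are proved below.

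Section \ref{secone} contains the two one-dimensional estimates, and Section \ref{secproof} derives Theorem \ref{main} from them. Appendix \ref{app} is not used in that proof.

As for notation, $\jap{x}=(1+|x|^2)^{1/2}$, and inner products are linear in the second entry. For $f$ on $\T^d$ we write $\|f\|$ for the norm in $L^2(\T^d)$ and put $\|f\|_{H^1}^2=\|f\|^2+\|\nabla f\|^2$. Thus $\|\hat u\|_{H^1}=\|\jap{x}u\|_{\cH}$.

\section{One-dimensional operators}\label{secone}

\subsection{Time integrals of the propagator}

For $n\in\Z$ and $p>1$, set
\begin{align*}
k_n(t)=\frac1\pi\int_0^\pi e^{2it\cos\theta}\cos n\theta\,d\theta,\qquad
M_p=\sup_{n\in\Z}\int_0^\infty t^{p-1}|k_n(t)|^d\,dt.
\end{align*}
The convolution kernel of $e^{-itH_0}$ factorizes:
\begin{align}\label{product}
(2\pi)^{-d}\int_{\T^d}e^{ix\cdot\xi-ith_0(\xi)}\,d\xi=e^{-2idt}\prod_{j=1}^dk_{x_j}(t).
\end{align}

\begin{lem}\label{time}
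If $1<p<(d+1)/3$, then $M_p<\infty$.
\end{lem}

\begin{proof}
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{S} states that $|\int_Ie^{i\phi}d\theta|\leq C_lt^{-1/l}$ whenever $l\geq2$ and $\phi$ is a real smooth function with $|\phi^{(l)}|\geq t$ on the interval $I$. The phases $\phi=2t\cos\theta\pm n\theta$ satisfy $|\phi'''|\geq t$ on $[\pi/4,3\pi/4]$, and $|\phi''|\geq t$ on the two remaining subintervals of $[0,\pi]$. Using $|k_n|\leq1$ for $t\leq1$, we get
\begin{align*}
t|k_n(t)|^3\leq C,\quad t>0,\ n\in\Z.
\end{align*}

Next, the substitution $s=2\cos\theta$ shows that $k_n$ is the Fourier transform of a function supported in $[-2,2]$ and dominated by $(4-s^2)^{-1/2}$. This majorant belongs to $L^r$ for $1\leq r<2$. By the Hausdorff-Young inequality, $\sup_n\|k_n\|_{L^q(\R)}<\infty$ for every $q>2$.

Take $q=d-3(p-1)$, which exceeds $2$ by assumption. Then
\begin{align*}
t^{p-1}|k_n(t)|^d=(t|k_n(t)|^3)^{p-1}|k_n(t)|^q\leq C|k_n(t)|^q,
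\end{align*}
and the lemma follows.
\end{proof}

\subsection{A uniform resolvent estimate}

\begin{lem}\label{half}
Let $\varphi,\psi\in C^1(\T)$ vanish at $0$ and at $\pi$. Then for every $\omega\in\C\setminus\R$,
\begin{align*}
\left|\int_{\T}\frac{\overline{\varphi(\theta)}\psi(\theta)}{\omega-2\cos\theta}\,d\theta\right|\leq4\|\varphi'\|_{L^2(\T)}\|\psi'\|_{L^2(\T)}.
\end{align*}
\end{lem}

\begin{proof}
By the reflection $\theta\mapsto-\theta$ and the Cauchy-Schwarz inequality, it is enough to prove this with $(0,\pi)$ in place of $\T$. We use the orthonormal basis $e_n=\sqrt{2/\pi}\sin n\theta$, $n\geq1$, of $L^2(0,\pi)$.

Write $\omega=r+r^{-1}$ with $0<|r|<1$. Summing a geometric series and a telescoping sum, we have
\begin{align*}
\frac{\sin\theta}{\omega-2\cos\theta}&=\sum_{k=1}^\infty r^k\sin k\theta,\\
\frac{\sin m\theta\,\sin n\theta}{\sin\theta}&=\sum_{l=1}^{\min(m,n)}\sin\big((|m-n|+2l-1)\theta\big).
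\end{align*}
Multiplying the two identities and integrating gives
\begin{align}\label{green}
\left|\int_0^\pi\frac{e_me_n}{\omega-2\cos\theta}\,d\theta\right|=\Bigg|\sum_{l=1}^{\min(m,n)}r^{|m-n|+2l-1}\Bigg|\leq\min(m,n).
\end{align}
(This integral is the Dirichlet Green function of the discrete half-line.)

Put $a_n=n|(e_n,\varphi)|$ and $b_n=n|(e_n,\psi)|$. Since $\varphi$ vanishes at both endpoints, integration by parts shows that $n(e_n,\varphi)$ is the $n$-th cosine coefficient of $\varphi'$. Hence $\|a\|_{l^2}\leq\|\varphi'\|_{L^2(0,\pi)}$, and likewise $\|b\|_{l^2}\leq\|\psi'\|_{L^2(0,\pi)}$. As $(\omega-2\cos\theta)^{-1}$ is a bounded function, we may expand $\varphi$ and $\psi$ in the basis and apply \eqref{green}:
\begin{align*}
\left|\int_0^\pi\frac{\bar\varphi\psi}{\omega-2\cos\theta}\,d\theta\right|\leq\sum_{m,n\geq1}\frac{a_mb_n}{\max(m,n)}\leq4\|a\|_{l^2}\|b\|_{l^2}.
\end{align*}
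The last step is the Cauchy-Schwarz inequality for the factors $a_m(m/n)^{1/4}$ and $b_n(n/m)^{1/4}$, together with
\[
\sum_{n\geq1}\frac{(m/n)^{1/2}}{\max(m,n)}\leq\int_0^\infty\frac{(m/s)^{1/2}}{\max(m,s)}\,ds=4.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{secproof}

\subsection{Proof of Theorem \ref{main} $(i)$}

\begin{prop}\label{lp}
Let $p>1$ and assume $M_p<\infty$. Then for $V\in l^p(\Z^d)$,
\begin{align*}
\sup_{z\in\C\setminus\R}\left\||V|^{\frac12}(H_0-z)^{-1}|V|^{\frac12}\right\|_{B(\cH)}\leq C_pM_p^{\frac1p}\|V\|_{l^p}.
\end{align*}
\end{prop}

\begin{proof}
By taking adjoints, we may assume $\Im z>0$. Then $a(\xi)=i(h_0(\xi)-z)$ takes its values in a compact subset of the open right half-plane. Its principal powers satisfy
\begin{align}\label{power}
|a^{-\zeta}|\leq|a|^{-\Re\zeta}e^{\frac\pi2|\Im\zeta|},\quad\zeta\in\C.
\end{align}
Let $w=|V|^{1/2}$, and let $u,v\in\cH$ be unit vectors supported in a finite subset $E$ of $\{w>0\}$. Define
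\begin{align*}
K_\zeta(x)&=(2\pi)^{-d}\int_{\T^d}e^{ix\cdot\xi}a(\xi)^{-\zeta}\,d\xi,\\
F(\zeta)&=e^{\zeta^2}\sum_{x,y\in E}\overline{u(x)}\,w(x)^\zeta K_\zeta(x-y)\,w(y)^\zeta v(y).
\end{align*}
The function $F$ is entire, and by \eqref{power} it is bounded on the strip $0\leq\Re\zeta\leq p$.

For $\zeta=is$ with $s\in\R$, we have $|w^\zeta|=1$ on $E$. Plancherel's theorem and \eqref{power} give $|F(is)|\leq e^{-s^2+\pi|s|/2}\leq2$.

For $\Re\zeta=p$, we use $\Gamma(\zeta)a^{-\zeta}=\int_0^\infty t^{\zeta-1}e^{itz}e^{-ith_0}\,dt$. By \eqref{product} and H\"older's inequality for the measure $t^{p-1}dt$,
\begin{align*}
|\Gamma(\zeta)K_\zeta(x)|\leq\int_0^\infty t^{p-1}\prod_{j=1}^d|k_{x_j}(t)|\,dt\leq M_p.
\end{align*}
Stirling's formula shows that $e^{\zeta^2}/\Gamma(\zeta)$ is bounded on this line. Therefore
\begin{align*}
|F(\zeta)|\leq C_pM_p\|w^pu\|_{l^1}\|w^pv\|_{l^1}\leq C_pM_p\|V\|_{l^p}^p.
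\end{align*}

The three lines theorem now yields $|F(1)|\leq C_pM_p^{1/p}\|V\|_{l^p}$. Since $|F(1)|=e\,|(u,w(H_0-z)^{-1}wv)|$, we conclude by taking the supremum over $E$, $u$ and $v$.
\end{proof}

If $V\in l^{d/3,\infty}(\Z^d)$, the $k$-th term of the decreasing rearrangement of $|V|$ is $O(k^{-3/d})$. Hence $V\in l^p(\Z^d)$ for every $p>d/3$. Choose $p$ with $d/3<p<(d+1)/3$. Lemma \ref{time} and Proposition \ref{lp} then give Theorem \ref{main} $(i)$.

\subsection{Proof of Theorem \ref{main} $(ii)$}

Let $d\geq3$ and let $\rho$ be as in \eqref{one}. We first record Hardy's inequality on the torus, with the usual proof by a vector field.

\begin{lem}\label{hardy}
For $f\in C^\infty(\T^d)$, we have $d\,\|f/\rho\|^2\leq12\|f\|_{H^1}^2$.
\end{lem}

\begin{proof}
For $\varepsilon>0$, put $\rho_\varepsilon=(\rho^2+\varepsilon)^{1/2}$ and $X=\rho_\varepsilon^{-2}(\sin\xi_j\cos\xi_j)_{j=1}^d$. Then $|X|\leq\rho_\varepsilon^{-1}$ and
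\begin{align*}
\operatorname{div}X=\frac{d-2\rho^2}{\rho_\varepsilon^2}-2|X|^2\geq\frac{d-2}{\rho_\varepsilon^2}-2.
\end{align*}
Multiply by $|f|^2$ and integrate by parts. With $A=\|f/\rho_\varepsilon\|$, this gives
\begin{align*}
(d-2)A^2\leq2\|f\|^2+2A\|\nabla f\|\leq2\|f\|_{H^1}^2+\tfrac12A^2.
\end{align*}
Thus $(2d-5)A^2\leq4\|f\|_{H^1}^2$. Since $d\leq3(2d-5)$, the claim follows as $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{weighted}
For every $d\geq3$,
\begin{align*}
\sup_{z\in\C\setminus\R}\|\jap{x}^{-1}(H_0-z)^{-1}\jap{x}^{-1}\|_{B(\cH)}\leq80.
\end{align*}
\end{prop}

\begin{proof}
By Plancherel's theorem and density, we have to show that
\begin{align}\label{form}
\left|\int_{\T^d}\frac{\bar fg}{h_0-z}\,d\xi\right|\leq80\|f\|_{H^1}\|g\|_{H^1}
\end{align}
for trigonometric polynomials $f$ and $g$. Outside the finite set $\{\rho=0\}$, put
\begin{align*}
f_j=\frac{\sin\xi_j}{\rho}f,\qquad g_j=\frac{\sin\xi_j}{\rho}g.
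\end{align*}
By \eqref{one}, $\bar fg=\sum_j\bar f_jg_j$.

Fix $j$ and freeze the variables $\xi_k$, $k\neq j$. For almost every choice of them, $\rho$ has no zero as a function of $\xi_j$. Then $f_j$ and $g_j$ are smooth in $\xi_j\in\T$ and vanish at $0$ and $\pi$. Moreover $h_0-z=\omega-2\cos\xi_j$, where $\omega$ is nonreal and does not depend on $\xi_j$. We apply Lemma \ref{half}, integrate over the frozen variables and sum over $j$. By the Cauchy-Schwarz inequality,
\begin{align}\label{sum}
\left|\int_{\T^d}\frac{\bar fg}{h_0-z}\,d\xi\right|\leq4\Big(\sum_{j=1}^d\|\partial_jf_j\|^2\Big)^{\frac12}\Big(\sum_{j=1}^d\|\partial_jg_j\|^2\Big)^{\frac12}.
\end{align}

Finally,
\begin{align*}
\partial_j\frac{\sin\xi_j}{\rho}=\frac{\cos\xi_j}{\rho}\left(1-\frac{\sin^2\xi_j}{\rho^2}\right),
\end{align*}
so that $|\partial_jf_j|\leq|\partial_jf|+|f|/\rho$. Lemma \ref{hardy} gives
\begin{align*}
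\Big(\sum_{j=1}^d\|\partial_jf_j\|^2\Big)^{\frac12}\leq\|\nabla f\|+\sqrt d\,\|f/\rho\|\leq(1+\sqrt{12})\|f\|_{H^1},
\end{align*}
and the same holds for $g$. As $4(1+\sqrt{12})^2<80$, \eqref{sum} implies \eqref{form}.
\end{proof}

Under the assumption of $(ii)$, the function $|V|^{1/2}\jap{x}$ is bounded, so \eqref{BS} follows from Proposition \ref{weighted}. This finishes the proof of Theorem \ref{main}.

\appendix

\section{A larger range of exponents}\label{app}

Proposition \ref{lp} applies whenever $M_p$ is finite. We have $k_n(t)=i^nJ_n(2t)$, where $J_n$ is the Bessel function. Here we quote the bound
\begin{align}\label{bessel}
|J_n(t)|\leq Ct^{-\frac14}\big(|n|^{\frac13}+\big|t-|n|\big|\big)^{-\frac14},\quad t>0,\ n\in\Z,
\end{align}
which is derived in \cite{KM} from inequalities of Landau and Krasikov. It leads to a short proof of the following result of Chen.

\begin{prop}[{\cite[Proposition 2.1]{C}}]
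Suppose that $d=4$ and $1\leq p<2$, or that $d\geq5$ and $1\leq p\leq(d+2)/3$. Then \eqref{BS} holds for every $V\in l^p(\Z^d)$, and the supremum is at most $C\|V\|_{l^p}$.
\end{prop}

\begin{proof}
By the inclusions between $l^p$ spaces we may assume $p>1$, and it suffices to bound $\int_0^\infty t^{p-1}|J_n(t)|^d\,dt$ uniformly in $n$. Put $m=|n|$. Outside $[m/2,2m]$ we have $|J_n(t)|\leq C\min(1,t^{-1/2})$. This part of the integral is uniformly bounded, because $p<d/2$ in both cases. For $m\geq1$, \eqref{bessel} bounds the remaining part by
\begin{align*}
Cm^{p-1-\frac d4}\int_0^m(m^{\frac13}+s)^{-\frac d4}\,ds\leq
\begin{cases}
Cm^{p-2}\log(2+m),&d=4,\\
Cm^{p-\frac{d+2}3},&d\geq5.
\end{cases}
\end{align*}
Hence $M_p<\infty$, and Proposition \ref{lp} applies.
\end{proof}

\begin{rem}
By \cite[Theorem 1.11 $(iii)$]{TT}, the conclusion fails for $p>(d+2)/3$.
\end{rem}

\end{document}
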